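\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mbH}{\mathbb{H}}
\newcommand{\mbV}{\mathbb{V}}
\newcommand{\mrA}{\mathrm{A}}
\newcommand{\mrG}{\mathrm{G}}
\newcommand{\mrK}{\mathrm{K}}
\newcommand{\mrL}{\mathrm{L}}
\newcommand{\mrM}{\mathrm{M}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\kernel}{\mathscr{G}}
\newcommand{\bfx}{\boldsymbol{x}}
\newcommand{\bfy}{\boldsymbol{y}}
\newcommand{\bfz}{\boldsymbol{z}}
\newcommand{\bfn}{\mathbf{n}}
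\newcommand{\ctru}{\mathfrak{u}}
\newcommand{\ctrw}{\mathfrak{w}}
\newcommand{\Spec}{\mathfrak{S}}
\newenvironment{pf}{\noindent\textbf{Proof:}\par}{\hfill$\Box$\par\medskip}

\title{\textbf{A short proof of the spectral formula\\ for local multi-trace operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a partition of space without junction point and a uniform wave number, Claeys proved that
the spectrum of the local multi-trace operator consists of two explicit eigenvalues. We give a
short proof of this theorem. Once the traces on each interface are split into interior and
exterior Cauchy data, Green's representation formula makes the operator block triangular, with
the same scalar $2\times2$ matrix in every diagonal position. The essential spectrum and the
well-posedness of the formulation for varying wave numbers are then recovered in a few lines.
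\end{abstract}

\section*{Introduction}

Wave scattering by a piecewise homogeneous object can be reduced to integral equations on the
material interfaces. In the local multi-trace formulation of Hiptmair and Jerez-Hanckes \cite{HJ},
and in its relaxed version \cite{HJLP}, every sub-domain carries its own Dirichlet and Neumann
unknowns. An operator $\mrA$ expresses the wave equation in the sub-domains, an operator $\Pi$
exchanges traces between neighbours, and a parameter $\alpha$ weights one against the other.

Claeys \cite[Thm.~6.1]{Claeys} showed that, if there is no junction point and all wave numbers
coincide, the spectrum and the point spectrum of $\mrA-\alpha\Pi$ are both equal to
$\{\pm\sqrt{1+\alpha^{2}}\}$, whatever the shape and the number of the sub-domains. Related work
deals with block Jacobi iterations \cite{CDG}, closed form inverses for a model problem
\cite{ACDG}, the link with optimised Schwarz methods and the influence of the depth of the
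adjacency graph \cite{CM}, and Maxwell's equations with a single interface \cite{ACEJ}.

The only proof of the general statement that we know of is the original one. It writes
$\mrA=\mathrm{D}+\mathrm{T}$, where $\mathrm{T}$ couples distinct interfaces, and establishes
product identities between the blocks of $\mrA$, which give $\Pi\mathrm{D}+\mathrm{D}\Pi=0$ and
$\mathrm{T}^{2}=0$. Expanding the powers of $\Pi\mathrm{T}$ along the paths of the adjacency tree
then shows that $(\mrA-\alpha\Pi)^{2}-(1+\alpha^{2})\Id$ is nilpotent. Spectral mapping theorems
turn this into an inclusion, and a further argument with the commutator of $\mrA$ and $\Pi$
shows that both signs occur.

Our purpose is to replace all these steps by one change of unknowns. We parametrise traces by
Helmholtz solutions living on one side of one interface. The potential generated by the traces
of such a solution is, up to sign, the solution itself, so the action of $\mrA$ can be read off
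directly. It is triangular with respect to inclusion of sides, and both the spectrum and the
eigenvectors come from a $2\times2$ matrix. No product of integral operators is computed, and
neither the identity $\mrA^{2}=\Id$ nor the connectedness of the sub-domains is used. The
splitting into interior and exterior Cauchy data is the classical one of Calder\'on, and the idea
that the nesting of interfaces makes their interaction nilpotent is due to \cite{Claeys}. What we
add is the observation that this splitting puts $\mrA$ and $\Pi$ simultaneously in block
triangular form.

Sections \ref{Setting} to \ref{Formulation} fix the geometry and the notation, and recall the
classical facts that we use. Section \ref{Example} shows the mechanism on two domains. The proof
and its corollaries are in Section \ref{General}.

\section{Setting of the problem}\label{Setting}

Let $d\in\{1,2,3\}$, $n\geq1$ and $\R^{d}=\cup_{j=0}^{n}\overline{\Omega}_{j}$, where the
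$\Omega_{j}$ are disjoint non-empty Lipschitz open sets, bounded for $j\neq0$. Write
$\Gamma_{j}:=\partial\Omega_{j}$ and $\Sigma:=\cup_{j}\Gamma_{j}$, and let $\bfn_{j}$ be the
outward unit normal of $\Omega_{j}$. As in \cite{Claeys}, we assume throughout that there is
\emph{no junction point}: for $j\neq k$, the set $\Gamma_{j}\cap\Gamma_{k}$ is either empty or a
compact Lipschitz hypersurface without boundary (a finite set if $d=1$).

The finitely many connected components of $\Sigma$ will be called \emph{interfaces}. Each of
them is a connected component of exactly two boundaries $\Gamma_{j},\Gamma_{k}$, and
$\bfn_{j}=-\bfn_{k}$ on it.

\paragraph{Sides of an interface}
By the Jordan--Brouwer separation theorem (a case of Alexander duality \cite[\S3.3]{Hatcher}, and
obvious if $d=1$), the complement of an interface $S$ has exactly two connected components, each
with boundary $S$. We call these two Lipschitz domains the \emph{sides} of $S$. If $\cO$ is one of
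them, $\cO^{*}$ denotes the other. A side may contain many sub-domains. The finite set of all
sides of all interfaces carries the strict partial order
$$
\cO'\prec\cO\quad\iff\quad\overline{\cO'}\subset\cO .
$$

\begin{lemma}\label{Nesting}\quad\\
If an interface $S'$ meets a side $\cO$, then $S'$ has a side $\cO'\prec\cO$.
\end{lemma}
\begin{pf}
Distinct interfaces are disjoint, so the connected set $S'$ misses $\partial\cO$ and lies in
$\cO$. The connected set $\R^{d}\setminus\cO=\overline{\cO^{*}}$ therefore misses $S'$, and lies
in one side of $S'$. Take for $\cO'$ the other side.
\end{pf}

\paragraph{Transmission problem}
For $\kappa>0$, a function $v$ is $\kappa$-outgoing if
$\int_{|\bfx|=r}|\partial_{r}v-\imath\kappa v|^{2}d\sigma\to0$ as $r\to\infty$. Given wave
numbers $\kappa_{0},\dots,\kappa_{n}>0$ and a solution $u_{\inc}$ of
$\Delta u_{\inc}+\kappa_{0}^{2}u_{\inc}=0$ in $\R^{d}$, the scattering problem reads
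\begin{equation}\label{Pb}
u\in\mH^{1}_{\loc}(\R^{d}),\qquad
\Delta u+\sum_{j=0}^{n}\kappa_{j}^{2}1_{\Omega_{j}}u=0\ \text{ in }\R^{d},\qquad
u-u_{\inc}\ \text{ is $\kappa_{0}$-outgoing}.
\end{equation}
It has a unique solution \cite{Petersdorff}. This fact is needed only for Corollary
\ref{WellPosed}.

\section{Trace spaces}\label{Traces}

Put $\mbH(\Gamma_{j}):=\mH^{1/2}(\Gamma_{j})\times\mH^{-1/2}(\Gamma_{j})$. If $v$, $\nabla v$ and
$\Delta v$ are square integrable near $\Gamma_{j}$ on either side of it, we denote by
$\gamma^{j}(v)$ and $\gamma^{j}_{c}(v)\in\mbH(\Gamma_{j})$ the traces of the pair
$(v,\bfn_{j}\cdot\nabla v)$ taken from inside and from outside $\Omega_{j}$ respectively. The
jump is $[\gamma^{j}]:=\gamma^{j}-\gamma^{j}_{c}$.

The \emph{multi-trace space} is the Hilbert space
$\mbH(\Sigma):=\mbH(\Gamma_{0})\times\dots\times\mbH(\Gamma_{n})$, and we regard each factor as a
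subspace of it. For an interface $S\subset\Gamma_{j}$, let $\mbH_{j}(S)$ consist of the elements
of $\mbH(\Gamma_{j})$ supported in $S$. Since interfaces lie at a positive distance from each
other,
\begin{equation}\label{Slots}
\mbH(\Sigma)=\bigoplus_{j=0}^{n}\;\bigoplus_{S\subset\Gamma_{j}}\mbH_{j}(S).
\end{equation}

\section{Reminder of potential theory}\label{Potential}

Let $\kernel_{\kappa}$ be the outgoing fundamental solution of $-\Delta-\kappa^{2}$. The potential
of $(u,p)\in\mbH(\Gamma_{j})$ is
$$
\mrG^{j}_{\kappa}(u,p)(\bfx):=\int_{\Gamma_{j}}\Big(p(\bfy)\,\kernel_{\kappa}(\bfx-\bfy)
+u(\bfy)\,\bfn_{j}(\bfy)\cdot(\nabla\kernel_{\kappa})(\bfx-\bfy)\Big)\,d\sigma(\bfy),
\qquad\bfx\notin\Gamma_{j}.
$$
For a side $\cO$, let $\cU_{\kappa}(\cO)$ be the space of $\kappa$-outgoing functions $v$ on
$\R^{d}$ such that
$$
v|_{\cO}\in\mH^{1}_{\loc}(\overline{\cO}),\qquad
\Delta v+\kappa^{2}v=0\ \text{ in }\cO,\qquad v=0\ \text{ in }\cO^{*}.
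$$
Its elements are smooth away from $\partial\cO$. It is not reduced to $\{0\}$, because it contains
$\kernel_{\kappa}(\cdot-\bfz)1_{\cO}$ for each $\bfz\in\cO^{*}$.

The next statement gathers the jump relations and Green's representation formula for a single
closed surface, see \cite[\S3.1 and Thm.~3.3.1]{SS} or \cite[Chap.~6, 7 and 9]{McLean}.

\begin{proposition}\label{Green}\quad\\
Let $S\subset\Gamma_{j}$ be an interface with sides $\cO,\cO^{*}$. Then
$[\gamma^{j}]:\cU_{\kappa}(\cO)\oplus\cU_{\kappa}(\cO^{*})\to\mbH_{j}(S)$ is a bijection, and its
inverse is $\mrG^{j}_{\kappa}$.
\end{proposition}

\noindent
If $d=1$ and $S=\{a\}$, both spaces have dimension two, and the statement can be read from the
formula $\mrG^{j}_{\kappa}(u,p)(x)=\frac12\big(\imath p/\kappa-u\,\bfn_{j}\,
\mathrm{sign}(x-a)\big)e^{\imath\kappa|x-a|}$.

\section{Local multi-trace operator}\label{Formulation}

For $\ctru=(\ctru_{j})_{j=0}^{n}\in\mbH(\Sigma)$ with $\ctru_{j}=(u_{j},p_{j})$, define
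\begin{equation}\label{DefOp}
(\mrA\ctru)_{j}:=(\gamma^{j}+\gamma^{j}_{c})\,\mrG^{j}_{\kappa_{j}}(\ctru_{j}),\qquad
(\Pi\ctru)_{j}:=(u_{k},-p_{k})\ \text{ on }\Gamma_{j}\cap\Gamma_{k},\ k\neq j.
\end{equation}
Both operators are bounded on $\mbH(\Sigma)$, the first by the mapping properties of layer
potentials \cite[Thm.~3.1.16]{SS} and the second by \eqref{Slots}. The local multi-trace operator
with relaxation parameter $\alpha\in\C$ is
$$
\mrL_{\alpha}:=(\mrA-\Id)+\alpha(\Id-\Pi)=(\mrA-\alpha\Pi)+(\alpha-1)\Id .
$$
The formulation of \cite{HJ,HJLP} seeks the traces $\ctru=(\gamma^{j}(u))_{j=0}^{n}$ of the
solution of \eqref{Pb} by solving $\mrL_{\alpha}\ctru=(\mrA-\Id)\gamma^{0}(u_{\inc})$.

\section{An example}\label{Example}

Suppose that there is one interface, with sides $\Omega_{0}$ and $\Omega_{1}$, and that
$\kappa_{0}=\kappa_{1}=\kappa$. The Cauchy data of a non-zero $v\in\cU_{\kappa}(\Omega_{1})$ can
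be stored in either factor of $\mbH(\Sigma)$, as $\gamma^{1}(v)$ or as $\gamma^{0}_{c}(v)$. These
two vectors are exchanged by $\Pi$. Their potentials are $v$ and $-v$, so $\mrA$ fixes the first
and changes the sign of the second. On the plane that they span, $\mrA-\alpha\Pi$ has the matrix
\begin{equation}\label{Matrix}
\mrM_{\alpha}:=\begin{bmatrix}1&-\alpha\\-\alpha&-1\end{bmatrix},\qquad
\det(\mrM_{\alpha}-\lambda\Id)=\lambda^{2}-(1+\alpha^{2}).
\end{equation}
With more interfaces, the only new feature is that $v$ also has traces on the interfaces
contained in its side.

\section{Spectrum in a general configuration}\label{General}

Until the end of the proof of Theorem \ref{Main}, all wave numbers equal $\kappa$, and we drop
this subscript. Take a side $\cO$, and let $\Gamma_{j},\Gamma_{k}$ be the two boundaries that
contain $S=\partial\cO$, labelled so that $\bfn_{j}$ leaves $\cO$ and $\bfn_{k}$ enters $\cO$.
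For $v\in\cU(\cO)$ set
\begin{equation}\label{DefTau}
\begin{array}{l}
\tau^{+}_{\cO}(v):=+[\gamma^{j}](v)=(v,\bfn_{j}\cdot\nabla v)|_{S}\in\mbH_{j}(S),\\[5pt]
\tau^{-}_{\cO}(v):=-[\gamma^{k}](v)=(v,\bfn_{k}\cdot\nabla v)|_{S}\in\mbH_{k}(S),
\end{array}
\end{equation}
where the traces on $S$ are taken from $\cO$. Put
$\mbV(\cO):=\mathrm{range}(\tau^{+}_{\cO})\oplus\mathrm{range}(\tau^{-}_{\cO})$.

\begin{lemma}\label{Triangular}\quad\\
The maps $\tau^{\pm}_{\cO}$ are injective, and $\mbH(\Sigma)$ is the direct sum of the spaces
$\mbV(\cO)$ over all sides $\cO$. Moreover, for each $v\in\cU(\cO)$,
\begin{equation}\label{Action}
\Pi\,\tau^{\pm}_{\cO}(v)=\tau^{\mp}_{\cO}(v)\qquad\text{and}\qquad
\mrA\,\tau^{\pm}_{\cO}(v)\in\pm\tau^{\pm}_{\cO}(v)+\bigoplus_{\cO'\prec\cO}\mbV(\cO').
\end{equation}
\end{lemma}
\begin{pf}
With the notation above, $[\gamma^{j}]$ equals $\tau^{+}_{\cO}$ on $\cU(\cO)$ and
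$-\tau^{-}_{\cO^{*}}$ on $\cU(\cO^{*})$. By Proposition \ref{Green}, these two maps are injective
and $\mbH_{j}(S)=\mathrm{range}(\tau^{+}_{\cO})\oplus\mathrm{range}(\tau^{-}_{\cO^{*}})$. As
$\cO$ runs through all sides, $\mbH_{j}(S)$ runs once through the summands of \eqref{Slots}. This
proves the first assertion.

The formula for $\Pi$ follows from $\bfn_{k}=-\bfn_{j}$. For $\mrA$, let $\ell=j$ for the upper
sign and $\ell=k$ for the lower sign. Proposition \ref{Green} gives
$\mrG^{\ell}\tau^{\pm}_{\cO}(v)=\pm v$, hence
$$
\pm\mrA\,\tau^{\pm}_{\cO}(v)=\gamma^{\ell}(v)+\gamma^{\ell}_{c}(v)\in\mbH(\Gamma_{\ell}).
$$
We evaluate the right-hand side on each interface $S'\subset\Gamma_{\ell}$.
\begin{itemize}
\item If $S'=S$, the trace from $\cO^{*}$ vanishes and the other one is $\tau^{\pm}_{\cO}(v)$.
\item If $S'\subset\cO^{*}$, both traces vanish.
\item Otherwise $S'$ meets $\cO$, so it has a side $\cO'\prec\cO$ by Lemma \ref{Nesting}, and
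$v':=v1_{\cO'}\in\cU(\cO')$. Since $v$ is smooth across $S'$, both traces equal the trace from
$\cO'$. This is $\tau^{+}_{\cO'}(v')$ or $\tau^{-}_{\cO'}(v')$, according as $\bfn_{\ell}$ leaves
or enters $\cO'$, and so it belongs to $\mbV(\cO')$.
\end{itemize}
Summing over $S'$ gives \eqref{Action}.
\end{pf}

\noindent
We write $\Spec$ for the spectrum and $\Spec_{p}$ for the set of eigenvalues.

\begin{theorem}[Claeys]\label{Main}\quad\\
If $\kappa_{0}=\dots=\kappa_{n}$, then for every $\alpha\in\C$,
$$
\Spec(\mrA-\alpha\Pi)=\Spec_{p}(\mrA-\alpha\Pi)
=\big\{+\sqrt{1+\alpha^{2}},\,-\sqrt{1+\alpha^{2}}\big\}.
$$
\end{theorem}
\begin{pf}
Number the sides $\cO_{1},\dots,\cO_{m}$ so that $\cO_{r}\prec\cO_{s}$ implies $r<s$, and identify
each $\mbV(\cO)$ with $\cU(\cO)^{2}$ through $(v,w)\mapsto\tau^{+}_{\cO}(v)+\tau^{-}_{\cO}(w)$.
Lemma \ref{Triangular} says that, on $\cU(\cO_{1})^{2}\times\dots\times\cU(\cO_{m})^{2}$,
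$$
\mrA-\alpha\Pi=\begin{bmatrix}\mrM_{\alpha}&&*\\&\ddots&\\0&&\mrM_{\alpha}\end{bmatrix}
$$
where $\mrM_{\alpha}$ is the scalar matrix \eqref{Matrix}.

If $\lambda^{2}\neq1+\alpha^{2}$, then $\mrM_{\alpha}-\lambda\Id$ is invertible, so
$\mrA-\alpha\Pi-\lambda\Id$ is bijective by back substitution. Being a bounded bijection of
$\mbH(\Sigma)$, it has a bounded inverse.

If $\lambda^{2}=1+\alpha^{2}$, choose a non-zero $(a,b)\in\C^{2}$ in the kernel of
$\mrM_{\alpha}-\lambda\Id$ and a non-zero $v\in\cU(\cO_{1})$. Then
$a\,\tau^{+}_{\cO_{1}}(v)+b\,\tau^{-}_{\cO_{1}}(v)$ is an eigenvector of $\mrA-\alpha\Pi$ for the
eigenvalue $\lambda$.
\end{pf}

\begin{remark}
The same proof applies to any non-commutative polynomial in $\mrA$ and $\Pi$. Its spectrum and
its point spectrum are those of the $2\times2$ matrix obtained by substituting
$\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$ for $\mrA$ and
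$\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ for $\Pi$.
\end{remark}

\noindent
For equal wave numbers, a shift gives
$\Spec(\mrL_{\alpha})=\Spec_{p}(\mrL_{\alpha})=\{\mu^{+}_{\alpha},\mu^{-}_{\alpha}\}$, where
$\mu^{\pm}_{\alpha}:=-1+\alpha\pm\sqrt{1+\alpha^{2}}$. We end with the two consequences for
arbitrary wave numbers drawn in \cite[Cor.~6.3 and 6.4]{Claeys}. For the essential spectrum we
follow the perturbation argument of that paper.

\begin{corollary}\label{Essential}\quad\\
Let $\kappa_{0},\dots,\kappa_{n}>0$ and $\alpha\in\C$. For $\lambda\neq\mu^{\pm}_{\alpha}$, the
operator $\mrL_{\alpha}-\lambda\Id$ is Fredholm of index $0$. The points of $\Spec(\mrL_{\alpha})$
other than $\mu^{\pm}_{\alpha}$ are isolated eigenvalues with finite dimensional eigenspaces, and
they can accumulate only at $\mu^{\pm}_{\alpha}$. If $d\geq2$, the operators
$\mrL_{\alpha}-\mu^{\pm}_{\alpha}\Id$ are not Fredholm, so the essential spectrum is exactly
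$\{\mu^{+}_{\alpha},\mu^{-}_{\alpha}\}$.
\end{corollary}
\begin{pf}
Let $\mrL'_{\alpha}$ be the operator obtained by replacing every wave number with $\kappa_{0}$.
Changing the wave number perturbs the boundary integral operators compactly
\cite[Lemma 3.9.8]{SS}, so $\mrK:=\mrL_{\alpha}-\mrL'_{\alpha}$ is compact. For $\lambda$ in the
connected open set $\C\setminus\{\mu^{\pm}_{\alpha}\}$, Theorem \ref{Main} allows us to write
$$
\mrL_{\alpha}-\lambda\Id=(\mrL'_{\alpha}-\lambda\Id)
\big(\Id+(\mrL'_{\alpha}-\lambda\Id)^{-1}\mrK\big).
$$
The last factor is an analytic family of compact perturbations of the identity, invertible for
large $|\lambda|$. By the analytic Fredholm theorem \cite[Thm.~VI.14]{RS}, it is invertible except
on a set with no accumulation point in $\C\setminus\{\mu^{\pm}_{\alpha}\}$. This gives the first
two assertions.

If $d\geq2$, the functions $\kernel_{\kappa_{0}}(\cdot-\bfz)1_{\cO_{1}}$, $\bfz\in\cO_{1}^{*}$,
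are linearly independent, since a linear relation would extend analytically up to their
singularities. The eigenvectors found in the proof of Theorem \ref{Main} then show that
$\mrL'_{\alpha}-\mu^{\pm}_{\alpha}\Id$ has an infinite dimensional kernel, and no compact
perturbation of it is Fredholm.
\end{pf}

\noindent
For well-posedness we use the auxiliary vector $\ctrw$ of \cite[Prop.~4.1]{Claeys}. Working with
sides lets us treat one interface at a time.

\begin{corollary}\label{WellPosed}\quad\\
Assume, as in \cite{Claeys}, that the sub-domains are connected. Then $\mrL_{\alpha}$ is
invertible for all $\kappa_{0},\dots,\kappa_{n}>0$ and all $\alpha\in\C\setminus\{0\}$.
\end{corollary}
\begin{pf}
Since $\mu^{+}_{\alpha}\mu^{-}_{\alpha}=-2\alpha\neq0$, Corollary \ref{Essential} reduces the claim
to injectivity. Let $\mrL_{\alpha}\ctru=0$, and set
$\ctrw:=(\mrA-\Id)\ctru=\alpha(\Pi-\Id)\ctru$ and $\psi_{j}:=\mrG^{j}_{\kappa_{j}}(\ctru_{j})$.
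Proposition \ref{Green} gives $\ctru_{j}=[\gamma^{j}](\psi_{j})$, hence
$\ctrw_{j}=2\gamma^{j}_{c}(\psi_{j})$. Also $\Pi\ctrw=-\ctrw$, because $\Pi^{2}=\Id$.

Consider an interface $S\subset\Gamma_{j}\cap\Gamma_{k}$, $j\neq k$. By connectedness, its sides
can be named so that $\Omega_{j}\subset\cO$ and $\Omega_{k}\subset\cO^{*}$. Then
$\psi_{k}1_{\cO}\in\cU_{\kappa_{k}}(\cO)$ and $\psi_{j}1_{\cO^{*}}\in\cU_{\kappa_{j}}(\cO^{*})$.
The relation $\Pi\ctrw=-\ctrw$ says that $\psi_{k}1_{\cO}-\psi_{j}1_{\cO^{*}}$ has no Dirichlet or
Neumann jump across $S$. This function thus solves \eqref{Pb} for the partition into $\cO$ and
$\cO^{*}$ with no incident field, so it vanishes. As $S$ is arbitrary, $\ctrw=0$.

It follows that $\ctru_{j}=\gamma^{j}(\psi_{j})$ for all $j$, and that $\Pi\ctru=\ctru$. Therefore
$\sum_{j}\psi_{j}1_{\Omega_{j}}$ solves \eqref{Pb} with $u_{\inc}=0$. It vanishes too, and
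$\ctru=0$.
\end{pf}

\end{document}
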